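\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\mathbf{w}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\numberwithin{equation}{section}

\title{Measurable end-faithful spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

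\begin{abstract}
We prove that every locally countable, measure-hyperfinite graph on a standard probability space has a measurable end-faithful spanning tree. This is a measurable form of Halin's theorem, and it removes both one-endedness and local finiteness from a theorem of Bowen, Gir\~ao, Jard\'on-S\'anchez, and Terlov. We also prove that every locally finite measurable graph whose components are infinite and not two-ended has a measurable one-ended spanning forest, as conjectured by Conley, Gaboriau, Marks, and Tucker-Drob.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}
%%%%%%%%%%%%%%%%%%%%%%%

Measurable combinatorics asks which constructions of graph theory can be carried out measurably when the vertices form a probability space; see \cite{KechrisMarks} for a survey. By a \textbf{measurable graph} we mean a Borel graph $\cG$ on a standard probability space $(X,\nu)$. Our graphs are locally countable and \textbf{measure class preserving (mcp)}, meaning that the union of the components meeting a null set is null. The second condition can always be arranged by passing to a measure that dominates $\nu$. Such a graph is \textbf{hyperfinite} if, off a null set, it is an increasing union of Borel subgraphs with finite components.

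A hyperfinite graph always has a \textbf{measurable spanning tree}, that is, an acyclic Borel subgraph with the same components almost everywhere. However, such a tree may split one end of the graph into many. If the graph has vertices of infinite degree, the tree may also miss some ends altogether. This paper is about trees that do neither.

\begin{definition}
Two rays in a graph $G$ are \textbf{equivalent} if for every finite set $S$ of vertices they have tails in the same component of $G-S$. The equivalence classes are the \textbf{ends} of $G$. A spanning subgraph $H\subseteq G$ is \textbf{end-faithful}, or \textbf{faithful} for short, if it has the same components as $G$ and every end of $G$ contains exactly one end of $H$. For measurable graphs we require this on a.e.\ component.
\end{definition}

Halin \cite{Halin} proved that every countable connected graph has an end-faithful spanning tree. This fails for uncountable graphs \cite{SeymourThomas}. The measurable results we know of concern locally finite graphs with at most two ends. Tim\'ar \cite{Timar} and Conley, Gaboriau, Marks, and Tucker-Drob \cite{CGMTD} treated locally finite hyperfinite graphs that are probability measure preserving (pmp). These have at most two ends by a theorem of Adams \cite{Adams}. Bowen, Poulin, and Zomback \cite{BPZ} dropped the pmp assumption for free actions of one-ended amenable groups. The closest result to ours is due to Bowen, Gir\~ao, Jard\'on-S\'anchez, and Terlov \cite{BGJT}: a locally finite, one-ended mcp graph has a measurable one-ended spanning tree if and only if it is hyperfinite.

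Hyperfinite mcp graphs can have a far richer end structure. For instance, boundary actions of free groups give examples with a Cantor set of ends. Our main result is that Halin's theorem holds measurably for all of them.

\begin{theorem}\label{thm:main}
Every locally countable, hyperfinite, mcp graph on a standard probability space admits a measurable end-faithful spanning tree.
\end{theorem}

Even for graphs with one end, this extends the theorem of \cite{BGJT}, since the degrees may now be infinite.

\begin{cor}\label{cor:oneend}
A locally countable, one-ended, mcp graph is hyperfinite if and only if it admits a measurable one-ended spanning tree.
\end{cor}

The corollary shows that hyperfiniteness cannot be omitted from Theorem~\ref{thm:main}. Without it one can still ask for a \textbf{one-ended spanning forest}, an acyclic spanning subgraph in which every component has exactly one end. Conley, Marks, and Tucker-Drob \cite{CMTD} found measurable such forests in locally finite acyclic graphs with no finite or two-ended components. In \cite{CGMTD} the same conclusion was proved for pmp graphs and for planar graphs, among other cases, and it was conjectured in general. Our second result proves that conjecture.

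\begin{theorem}\label{thm:forest}
Let $\cG$ be a locally finite mcp graph on a standard probability space. If a.e.\ component of $\cG$ is infinite and not two-ended, then $\cG$ admits a measurable one-ended spanning forest.
\end{theorem}

The graph of an irrational rotation shows that two-ended components have to be excluded. Both theorems discard a null set, and we make no claim about their purely Borel versions.

\subsection*{Organization}
Section~\ref{sec:basic} collects the tools we need from graph theory and measured combinatorics. Section~\ref{sec:proof} begins by deducing Theorem~\ref{thm:main} and Corollary~\ref{cor:oneend} from four propositions, which are then proved in Sections~\ref{sec:limit}--\ref{sec:inside}. Theorem~\ref{thm:forest} is proved in Section~\ref{sec:forest}.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic definitions}\label{sec:basic}
%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Graph theory}

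Graphs are simple unless we call them multigraphs. For a set $D$ of vertices of $G$, we write $G[D]$ for the induced subgraph and $N(D)$ for the set of vertices outside $D$ with a neighbor in $D$. An edge is \textbf{cyclic} if it lies on a cycle, and is a \textbf{bridge} otherwise. A vertex is \textbf{free} if it is incident to no cyclic edge, and \textbf{almost free} if it is incident to only finitely many. Both properties persist when edges are deleted. A \textbf{block} is a maximal $2$-connected subgraph or a bridge.

If $\cP$ partitions the vertices of $G$ into finite connected sets, then $G/\cP$ is the graph on $\cP$ in which two parts are adjacent when some edge of $G$ joins them.

A faithful subgraph of a faithful subgraph is faithful. We use three further ways of producing faithful subgraphs.

\begin{lemma}\label{lem:faithful}
Let $G$ be a countable connected graph.
\begin{itemize}
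\item[(a)] For every finite set $Z$ of vertices, $G$ has a faithful subgraph in which all vertices of $Z$ are free.
\item[(b)] Let $H\subseteq G$ be spanning, and let $\cP$ be a partition into finite sets that are connected in $H$. If $H/\cP$ is faithful in $G/\cP$, then $H$ is faithful in $G$.
\item[(c)] Let $H\subseteq G$ be spanning. If $H\cap\beta$ is faithful in $\beta$ for every block $\beta$ of $G$, then $H$ is faithful in $G$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Start with the edges of $G-Z$. Enumerate the edges meeting $Z$, and add each in turn unless its endpoints are already connected. The resulting graph $H$ is connected. No cycle of $H$ contains an added edge, as one sees by considering the last such edge. Since $Z$ is finite, the ends of $H$ and the ends of $G$ both correspond bijectively to the ends of $H-Z=G-Z$.

(b) Call a one-way infinite walk \emph{proper} if it visits each vertex finitely often. A proper walk contains a ray, and for each finite $S$ the walk and the ray have tails in the same component of $G-S$. So ends may equally be defined using proper walks. Proper walks in $G$ project to proper walks in $G/\cP$, and every proper walk in $G/\cP$ arises this way. For finite $\cS\subseteq\cP$, the components of $G-\bigcup\cS$ correspond to those of $G/\cP-\cS$, and every finite set of vertices lies in some $\bigcup\cS$. Hence projection is a bijection from the ends of $G$ to the ends of $G/\cP$. The same holds for $H$, and these bijections commute with inclusion. Finally, $H$ is connected because $H/\cP$ is.

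(c) Clearly $H$ is connected. A ray of $G$ either has a tail in one block, or passes through infinitely many blocks and so follows a ray in the tree of blocks and cut vertices. In the first case it is equivalent to a ray of $H$ by hypothesis. In the second case we get an equivalent ray of $H$ by rerouting it inside each block.

Now take two rays of $H$ that are equivalent in $G$. No cut vertex separates their tails, which leaves two possibilities. They may eventually follow the same ray of the block tree. Then they share infinitely many vertices and are equivalent in $H$. Otherwise they have tails in the same block $\beta$. A path between two vertices of $\beta$ stays in $\beta$, so these tails are equivalent in $\beta$, and hence in $H\cap\beta$.
\end{proof}

We refer to the construction in (a) as \textbf{freeing} $Z$. Part (b) extends an observation made in \cite{BGJT} for one-ended graphs, and we will often use it as follows. Fix a spanning tree in each part of $\cP$, and let $Q$ be a faithful subgraph of $G/\cP$. A \textbf{lift} of $Q$ consists of these trees together with one edge of $G$ representing each edge of $Q$. A lift is faithful in $G$, and the representatives of bridges of $Q$ are bridges of the lift. In particular, if a part is free in $Q$, then all its vertices are free in the lift.

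We also need the following corollary of the tree packing theorem of Nash-Williams and Tutte.

\begin{theorem}[{\cite[Corollary 2.4.2]{Diestel}}]\label{thm:NW}
If every cut of a finite multigraph has at least $2k$ edges, then the multigraph has $k$ edge-disjoint spanning trees.
\end{theorem}

\subsection{Borel and measured combinatorics}

We write $\cR_\cG$ for the connectedness relation of $\cG$, and call a set \textbf{invariant} if it is a union of components. Invariant null sets are discarded without comment. We fix a Borel linear order on $X$. By the Lusin--Novikov theorem, the component of $x$ can be enumerated in a way that is Borel in $x$. Hence quantifying over the vertices, finite sets, or finite paths of a component preserves Borelness, and such objects can be chosen in a Borel way for each vertex or each nonempty finite set. In particular, freeing a finite set is a Borel operation.

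We use two standard facts from \cite[Sections 6 and 7]{KM}. First, the finite subsets of components have a Borel coloring with countably many colors in which distinct sets of the same color are disjoint. Consequently, every Borel family of such sets has a maximal disjoint Borel subfamily. Second, the \textbf{marker lemma} says that a countable Borel equivalence relation with infinite classes has a decreasing sequence of Borel sets, each meeting every class, with empty intersection.

An \textbf{fber} is a Borel equivalence relation with finite classes. An \textbf{exhaustion} of $\cG$ is an increasing sequence of fbers with $\cG$-connected classes whose union is $\cR_\cG$. An exhaustion exists exactly when $\cG$ is hyperfinite, and this depends only on $\cR_\cG$. If $\cF$ is an fber with $\cG$-connected classes, then $\cG/\cF$ with the pushforward measure is again an mcp graph. It is hyperfinite if $\cG$ is, because its connectedness relation is a copy of the restriction of $\cR_\cG$ to a transversal of $\cF$.

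Let $\Omega$ be a Borel set of finite configurations in components, such as edges or pairs of vertices. By Lusin--Novikov there is a finite Borel measure on $\Omega$ whose null sets are exactly the sets supported on an invariant $\nu$-null set. We call it a \textbf{reference measure}.

The \textbf{Radon--Nikodym cocycle} $\w^y(x)>0$ of $\cR_\cG$ satisfies $\w^z(y)\w^y(x)=\w^z(x)$ and the \textbf{mass transport principle}
\begin{equation}\label{eq:mtp}
\int\sum_{y}f(x,y)\,d\nu(x)=\int\sum_{x}f(x,y)\,\w^y(x)\,d\nu(y)
\end{equation}
for Borel $f\colon\cR_\cG\to[0,\infty]$; see \cite[Section 8]{KM}. Thus each component carries weights $\w(x)$ that are well defined up to a common factor. We write $\w(A)=\sum_{x\in A}\w(x)$. For an fber $\cF\subseteq\cR_\cG$ and a Borel set $Y$, \eqref{eq:mtp} gives
\begin{equation}\label{eq:average}
\nu(Y)=\int\frac{\w(Y\cap[x]_\cF)}{\w([x]_\cF)}\,d\nu(x).
\end{equation}

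\begin{lemma}\label{lem:sprinkle}
For $i\geq1$, let $x\mapsto I_i(x)$ be a Borel assignment of a subset of the component of $x$. For every $\delta>0$ there is a Borel set $B$ with $\nu(B)<\delta$ such that, for a.e.\ $x$ and all $i$, the set $B\cap I_i(x)$ is infinite whenever $I_i(x)$ is.
\end{lemma}

\begin{proof}
View $X$ as a subset of $2^{\mathbb N}$, and fix $i$ and $p\in(0,1)$. Form a random set by including each cylinder of length $n$ independently with probability $p$. Its expected measure is $p$, and the probability that it misses a given infinite set tends to $0$ as $n\to\infty$. So for large $n$ some outcome $B'$ satisfies
\[
\nu(B')+\nu\{x: I_i(x)\text{ is infinite and misses }B'\}<2p.
\]
Assuming $\delta<1$, let $B_{i,k}$ be such a set for $p=\delta2^{-i-k-1}$, and put $B=\bigcup_{i,k\geq1}B_{i,k}$. By Borel--Cantelli, for a.e.\ $x$ each infinite $I_i(x)$ meets $B_{i,k}$ for all large $k$, while each vertex in the component of $x$ lies in only finitely many $B_{i,k}$.
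\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%%

In this section $\cG$ is a locally countable, hyperfinite, mcp graph on a standard probability space $(X,\nu)$, and all subgraphs of $\cG$ are Borel.

We begin with an outline. As in \cite{BGJT}, we delete edges in rounds, making a fixed proportion of progress in each round. There, progress is measured by the size of a connected subgraph that carries the end. With many ends such a subgraph cannot be made small, as the example of a regular tree shows. We instead keep a faithful \emph{spanning} subgraph, and shrink the set of vertices that lie on cycles. The first proposition, proved in Section~\ref{sec:limit}, says that this suffices.

\begin{prop}\label{prop:limit}
Let $G_0\supseteq G_1\supseteq\cdots$ be faithful subgraphs of a countable connected graph $G$, all containing a spanning tree $T$. If every vertex is free in some $G_n$, then $T$ is faithful in $G$.
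\end{prop}

Tree packing lets us delete most edges or turn them into bridges. This is done in Section~\ref{sec:series}.

\begin{prop}\label{prop:edges}
There are faithful subgraphs $\cG=\cG_0\supseteq\cG_1\supseteq\cdots$ such that, in a.e.\ component, each edge is a cyclic edge of $\cG_n$ for only finitely many $n$.
\end{prop}

For locally finite graphs nothing more is needed. In general, we first have to make most vertices almost free, and the argument splits according to the following notion.

\begin{definition}
A set $U\subseteq X$ is \textbf{inseparable} if, for every component $G$ of $\cG$ and every finite set $S$, the vertices of $G-S$ that belong to $U$ all lie in one component of $G-S$.
\end{definition}

\begin{prop}\label{prop:outside}
There is an inseparable Borel set $U$ with the following property. For every $\eps>0$, there is a faithful subgraph of $\cG$ in which all vertices of $X\setminus U$, except for a set of measure less than $\eps$, are almost free.
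\end{prop}

\begin{prop}\label{prop:inside}
For every inseparable Borel set $U$ and every $\eps>0$, there is a faithful subgraph of $\cG$ in which all vertices of $U$, except for a set of measure less than $\eps$, are free.
\end{prop}

Proposition~\ref{prop:outside} is proved in Section~\ref{sec:outside}, and Proposition~\ref{prop:inside} in Sections~\ref{sec:link} and~\ref{sec:inside}. We now deduce the main theorem from the four propositions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first prove the following for every $\cG$ as above.
\begin{itemize}
\item[$(*)$] For every $\eps>0$, there is a faithful subgraph of $\cG$ in which the non-free vertices have measure less than $\eps$.
\end{itemize}
Let $M$ be the set of vertices that are not almost free, and take $U$ from Proposition~\ref{prop:outside}. One of $M\setminus U$ and $M\cap U$ has measure at least $\nu(M)/2$. Applying Proposition~\ref{prop:outside} or~\ref{prop:inside} accordingly gives a faithful subgraph in which the vertices that are not almost free have measure at most $\frac23\nu(M)$. This subgraph is again hyperfinite, so we can repeat the step until that measure is below $\eps/2$. Now apply Proposition~\ref{prop:edges}. Almost every almost free vertex is eventually free along the resulting sequence, so a sufficiently late term satisfies $(*)$.

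Fix a reference measure $\mu$ on the edges of $\cG$. We build faithful subgraphs $\cG=\cG_0\supseteq\cG_1\supseteq\cdots$ and forests $\emptyset=\cT_0\subseteq\cT_1\subseteq\cdots$ with finite components, such that $\cT_n\subseteq\cG_n$.

Suppose $\cG_n$ and $\cT_n$ are given. Using an exhaustion of $\cG_n/\cR_{\cT_n}$, choose an fber $\cF\supseteq\cR_{\cT_n}$ with $\cG_n$-connected classes and $\mu(\cG\setminus\cF)<2^{-n}$. Extend $\cT_n$ to a forest $\cT_{n+1}\subseteq\cG_n$ whose components are the $\cF$-classes. Apply $(*)$ to $\cG_n/\cF$ with $\eps=2^{-n}$, and let $\cG_{n+1}$ be a lift of the resulting graph that uses the trees of $\cT_{n+1}$. Then $\cG_{n+1}$ is faithful, and its non-free vertices have measure less than $2^{-n}$.

The union $\cT=\bigcup_n\cT_n$ is acyclic and is contained in every $\cG_n$. In a.e.\ component, $\cT$ connects the endpoints of every edge of $\cG$, and every vertex is free in some $\cG_n$. By Proposition~\ref{prop:limit}, $\cT$ is an end-faithful spanning tree.
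\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:oneend}]
One direction is Theorem~\ref{thm:main}. For the other, take a one-ended spanning tree and send each vertex to its successor on the unique ray starting there. This map has analytic graph, so it is Borel. It is countable-to-one and generates the connectedness relation, which is therefore hyperfinite by \cite[Corollary 8.2]{DJK}.
\end{proof}

\subsection{Decreasing sequences of faithful subgraphs}\label{sec:limit}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Let $S$ be finite, and let $n$ be so large that every vertex of $S$ is free in $G_n$. An edge of $G_n$ between two components of $T-S$ would close a cycle through $S$. Hence $T-S$ and $G_n-S$ have the same components. It follows that two rays that are inequivalent in $T$ are inequivalent in some $G_n$, and so in $G$.

It remains to find a ray of $T$ in a given end $\omega$ of $G$. Let $\omega_n$ be the unique end of $G_n$ contained in $\omega$, so that $\omega_{n+1}\subseteq\omega_n$. For finite $S$ and large $n$, the rays of $\omega_n$ have tails in a component $D(S)$ of $T-S$ that does not depend on $n$. The set $D(S)$ decreases as $S$ increases, and it lies in the component of $G-S$ that contains the tails of $\omega$.

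Root $T$ at a vertex $o$, and exhaust the vertex set by finite sets $S_0\subseteq S_1\subseteq\cdots$ containing $o$. Let $P_k$ be the shortest path in $T$ from $o$ to $D(S_k)$. Each $P_{k+1}$ extends $P_k$ within $D(S_k)$, and the lengths are unbounded because $\bigcap_kD(S_k)=\emptyset$. The union of these paths is a ray with a tail in every $D(S_k)$, so it belongs to $\omega$.
\end{proof}

\subsection{Deleting edges in series}\label{sec:series}

Two cyclic edges of a finite graph are \textbf{in series} if they lie on exactly the same cycles. The classes of this equivalence relation are the \textbf{series classes}. The idea of doubling the edges of a $3$-edge-connected graph before packing trees is taken from \cite{BGJT}. Applying it to series classes makes it available in every graph.

\begin{lemma}\label{lem:three}
Every finite connected graph has three spanning trees such that no series class is contained in all three.
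\end{lemma}

\begin{proof}
Choose one representative from each series class, and let $F$ consist of all remaining edges, including the bridges. Every cycle is a union of series classes, so $F$ is a forest. Contract $F$. Each cut of the resulting multigraph is a cut of the original graph consisting of representatives. A cycle meets a cut in an even number of edges. So the edge of a cut of size one would be a bridge, and the edges of a cut of size two would be in series. Thus every cut has at least three edges.

Double every edge and apply Theorem~\ref{thm:NW} with $k=3$. This gives three spanning trees of the contracted multigraph such that each representative lies in at most two of them. Add $F$ to each tree.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:edges}]
Fix a reference measure $\mu$ on the edges, and let $c(\cG)$ be the measure of the set of cyclic edges. It suffices to find a faithful subgraph $\cG'$ with $c(\cG')\leq\frac34c(\cG)$, since we can then iterate.

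For a cyclic edge $e$, let $\sigma(e)$ be the set of edges common to all cycles through $e$. As cycles are finite, $\sigma(e)$ is already the intersection of finitely many of them. Let $\cF$ be a term of an exhaustion of $\cG$. Call $e$ \emph{good} if some such finite family of cycles lies in a single $\cF$-class $C$. In that case the series class of $e$ in $\cG[C]$ is contained in $\sigma(e)$. Choose $\cF$ so that the good edges have measure at least $\frac34c(\cG)$.

For $i=1,2,3$, obtain $\cG^i$ from $\cG$ by replacing each $\cG[C]$ with the $i$th tree given by Lemma~\ref{lem:three}, keeping all edges between different classes. Each $\cG^i$ is faithful by Lemma~\ref{lem:faithful}(b). If $e$ is good, then some $\cG^i$ omits an edge of $\sigma(e)$, and so contains no cycle through $e$. Hence $c(\cG^i)\leq c(\cG)-\frac13\cdot\frac34c(\cG)$ for some $i$.
\end{proof}

\subsection{Deleting edges outside of an inseparable set}\label{sec:outside}

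A \textbf{side} of a nonempty finite subset $S$ of a component $G$ is a component of $G-S$. We use hyperfiniteness to single out at most one side of each $S$. The averaging argument is a variant of the end selection of Adams \cite{Adams}; see also \cite[Lemma 3.21]{JKL}.

\begin{proof}[Proof of Proposition~\ref{prop:outside}]
Let $(\cF_n)$ be an exhaustion, and let $r_n(x)$ be the least element of $[x]_{\cF_n}$. Consider the pairs $(S,x)$ such that $x$ lies in a side $D$ of $S$, equipped with a reference measure. The functions $(S,x)\mapsto\mathbf 1_D(r_n(x))$ are bounded in $L^2$. By weak compactness and Mazur's lemma, there are finitely supported probability vectors $(a_{k,n})_{n\geq k}$ such that
\[
\varphi(D):=\lim_{k\to\infty}\sum_{n\geq k}a_{k,n}\mathbf 1_D(r_n(x))
\]
exists for every side $D$ in a.e.\ component. If $x$ and $y$ are in the same component, then $r_n(x)=r_n(y)$ for large $n$. So any vertex of the component may be used as $x$ in this formula. It follows that, for sides in one component,
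\begin{itemize}
\item[(i)] if $D\subseteq D'$, then $\varphi(D)\leq\varphi(D')$;
\item[(ii)] if $D\cap D'=\emptyset$, then $\varphi(D)+\varphi(D')\leq1$;
\item[(iii)] if any two of $D_1,D_2,D_3$ cover the component, then $\varphi(D_1)+\varphi(D_2)+\varphi(D_3)\geq2$.
\end{itemize}
By (ii), at most one side of $S$ has $\varphi>1/2$. Call it $L(S)$, and put $L(S)=\emptyset$ if there is none. By (i), $L(S')\subseteq L(S)$ whenever $S\subseteq S'$. Define
\[
U=\{v: v\text{ has a neighbor in }L(S)\text{ for every finite }S\ni v\text{ in its component}\}.
\]
If $u\in U\setminus S$ is in the component of $S$, then $u$ has a neighbor in $L(S\cup\{u\})\subseteq L(S)$, so $u\in L(S)$. Thus $U$ is inseparable.

A vertex $v\notin U$ has no neighbor in $L([v]_{\cF_n})$ once $n$ is large. Fix $\cF=\cF_n$ so that this holds for all $v\notin U$ outside a set of measure less than $\eps$, and let $\cQ=\cG/\cF$.

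For a block $\beta$ of $\cQ$ and a vertex $C$ of $\beta$, let $D(C,\beta)$ be the side of the class $C$ that contains the other classes of $\beta$. If $C\neq C'$ are vertices of $\beta$, then $D(C,\beta)$ and $D(C',\beta)$ cover the component. Indeed, a shortest path from any vertex to $C\cup C'$ ends in one of these classes and avoids the other. By (iii), the set
\[
Z_\beta=\{C\in V(\beta):\varphi(D(C,\beta))\leq1/2\}
\]
has at most two elements. Free $Z_\beta$ inside each block $\beta$. The resulting graph $\cQ'$ is faithful in $\cQ$ by Lemma~\ref{lem:faithful}(c). Let $\cG'$ be a lift of $\cQ'$.

Suppose that $v$ lies in the class $C$ and has no neighbor in $L(C)$. An edge of $\cG'$ from $v$ to another class represents an edge of $\cQ'$ in some block $\beta$ of $\cQ$ with $D(C,\beta)\neq L(C)$. Then $C\in Z_\beta$. Every cycle of $\cQ$ lies in one block, so this edge is a bridge of $\cQ'$, and its representative is a bridge of $\cG'$. Hence all cyclic edges of $\cG'$ at $v$ lie inside the finite set $C$, and $v$ is almost free.
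\end{proof}

\subsection{Small linking sets}\label{sec:link}

To free most of an inseparable set, we must route all connections through few of its vertices. Tree packing controls edges rather than vertices, so a different tool is needed. A set $Y$ \textbf{links} two vertices if they are joined by a path whose interior vertices all lie in $Y$.

\begin{prop}\label{prop:link}
Let $\cH$ be a locally countable, hyperfinite, mcp graph on a standard finite measure space $(V,\nu)$. Suppose that every component is infinite and stays connected after the removal of any finite set of vertices. Then for every $\eps>0$ there is a Borel set $Y$ with $\nu(Y)<\eps$ that links every pair of vertices in a.e.\ component.
\end{prop}

We start with a finite statement. It applies, one scale of weights at a time, the observation of Duchet and Meyniel \cite{DM} that a dominating set $Z$ of a finite connected graph lies in a connected set of size at most $3|Z|$. (As long as a dominating set is disconnected, two of its components are at distance at most $3$, and they can be merged by adding at most two vertices.)

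In a graph with positive vertex weights $w$, call $b$ and $b'$ \textbf{$m$-close} if they are joined by a path whose interior vertices have weight at most $4^m\min\{w(b),w(b')\}$.

\begin{lemma}\label{lem:scales}
Let $\Gamma$ be a finite graph with positive vertex weights $w$, let $B$ be a set of vertices, and let $m\geq1$ be an integer. Suppose that each $v\notin B$ is joined to some $b\in B$ with $w(b)\geq w(v)/4$ by a path whose interior vertices have weight less than $w(v)/4$. Then there is a set $Y\supseteq B$ with $w(Y)\leq4^{m+3}w(B)$ such that any two $m$-close vertices of $B$ are connected in $\Gamma[Y]$.
\end{lemma}

\begin{proof}
The \emph{level} of $v$ is $\lfloor\log_4w(v)\rfloor$. Let $V_j$ be the set of vertices of level $j$, and let $n_j=|B\cap V_j|$. We define sets $Z_j$ by downward recursion, starting with $Z_j=\emptyset$ for all large $j$.

Given $Z_{j+1}$, put $Z_j'=Z_{j+1}\cup(B\cap V_{j-m})$. This set contains every vertex of $B$ of level at least $j-m$. Let $\Gamma_j$ be the graph on $Z_j'\cup V_j$ in which two vertices are adjacent if they are joined in $\Gamma$ by a path whose interior vertices have level less than $j$. By hypothesis, $Z_j'$ dominates $\Gamma_j$. So we can choose $Z_j\supseteq Z_j'$ in $\Gamma_j$ that meets each component of $\Gamma_j$ in a connected set and satisfies $|Z_j|\leq3|Z_j'|$. Let $Y=\bigcup_jZ_j$.

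The recursion gives $|Z_j|\leq\sum_{i\geq j}3^{i-j+1}n_{i-m}$, and $(Y\setminus B)\cap V_j\subseteq Z_j$. Therefore
\[
w(Y\setminus B)\leq\sum_j4^{j+1}|Z_j|\leq12\sum_i4^in_{i-m}\sum_{k\geq0}(3/4)^k\leq48\cdot4^m\,w(B),
\]
which gives the bound on $w(Y)$.

We claim that if $z,z'\in Z_j'$ are joined by a path whose interior vertices have level at most $j$, then they are connected in $\Gamma[Y]$. We use upward induction on $j$. If $j$ is below every level, the path has no interior and the claim is clear. In general, $z$ and $z'$ lie in one component of $\Gamma_j$, so they are joined by a path in $\Gamma_j[Z_j]$. Consecutive vertices of that path belong to $Z_j\subseteq Z_{j-1}'$, and they are joined in $\Gamma$ by a path with interior of level at most $j-1$. The induction hypothesis applies to each such pair, and the claim follows.

For $m$-close $b,b'\in B$, apply the claim with $j$ equal to $m$ plus the smaller of their levels.
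\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:link}]
First consider the components containing a vertex $v$ such that only finitely many vertices have weight at least $\w(v)$. Each has a nonempty finite set of heaviest vertices, so we can enumerate these components in a Borel way. On them, let $Y$ omit the first $n$ vertices of each component. This set links every pair, and its measure tends to $0$ as $n\to\infty$. We may therefore assume that there are no such components.

Fix a reference measure $\rho$ on pairs of vertices in the same component. It suffices to find, for each $\eta>0$, a set of measure less than $\eta$ that links all pairs outside a set of $\rho$-measure less than $\eta$. The union of such sets over $\eta=\eps2^{-k}$, $k\geq1$, is then as required.

Call a pair $u,u'$ \emph{$m$-bounded} if it is joined by a path all of whose vertices have weight at most $4^m\min\{\w(u),\w(u')\}$. Fix $m\geq1$ so that the pairs that are not $m$-bounded have $\rho$-measure less than $\eta/2$.

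For a vertex $v$ and $t>0$, let $R(v,t)$ be the set of vertices $v'\neq v$ of weight at least $t$ that are joined to $v$ by a path whose interior vertices have weight less than $t$. Suppose the component of $v$ has a vertex of weight at least $t$. Then it has infinitely many, and $R(v,t)$ meets every path from $v$ to any of them other than $v$. So $R(v,t)$ is infinite, by the connectivity hypothesis. Likewise, $v$ has infinitely many neighbors.

By Lemma~\ref{lem:sprinkle}, there is a Borel set $B$ with $\nu(B)<4^{-m-3}\eta$ that contains a neighbor of every vertex and meets every infinite set of the form $R(v,4^j\w(z))$. Here $j\in\mathbb Z$, and $z$ ranges over the component of $v$. For each $v$, choose a path $P_v$ witnessing that $B$ meets $R(v,\w(v)/4)$. Let $(\cF_n)$ be an exhaustion of $\cH$, and put
\[
B_n=B\cup\{v:P_v\text{ is not contained in }[v]_{\cF_n}\}.
\]
For each $\cF_n$-class $C$, Lemma~\ref{lem:scales} applies to $\cH[C]$ and $B_n\cap C$. Let $Y_n$ be the union of the sets it provides. By \eqref{eq:average}, $\nu(Y_n)\leq4^{m+3}\nu(B_n)$, which is less than $\eta$ for large $n$.

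It remains to show that each $m$-bounded pair $u,u'$ is linked by $Y_n$ for all large $n$. Let $t=\min\{\w(u),\w(u')\}$, and let $b_0\in B$ be a neighbor of $u$. As long as $\w(b_i)<t$, choose
\[
b_{i+1}\in B\cap R\bigl(b_i,\min\{4\w(b_i),t\}\bigr).
\]
Then $b_i$ and $b_{i+1}$ are $m$-close. After finitely many steps we reach $b\in B$ with $\w(b)\geq t$, and $u$ is joined to $b$ by a walk whose interior vertices have weight less than $t$. Construct $b_0',\dots,b'$ from $u'$ in the same way. Since $u,u'$ is $m$-bounded, $b$ and $b'$ are equal or $m$-close.

For large $n$, the finitely many paths witnessing these closeness relations lie in one $\cF_n$-class. Then $b_0$ and $b_0'$ are connected in $\cH[Y_n]$, so $Y_n$ links $u$ and $u'$.
\end{proof}

\subsection{Deleting edges at an inseparable set}\label{sec:inside}

\begin{proof}[Proof of Proposition~\ref{prop:inside}]
In components where $U$ is finite, we simply free it. So assume that $U$ is infinite in every component.

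Enlarge $U$ by adding each vertex $v$ for which no finite set avoiding $v$ meets all paths from $v$ to $U$. For finite $S$, every added vertex outside $S$ is joined to the original set by a path avoiding $S$. Hence the enlarged set, which we still call $U$, is inseparable. For the same reason, each $v\notin U$ now has a finite set $S_v\not\ni v$ that meets all paths from $v$ to $U$.

\begin{claim}\label{claim:avoid}
There are Borel sets $X_1,X_2,\ldots\subseteq X\setminus U$ such that:
\begin{itemize}
\item[(a)] every finite subset of a component that is disjoint from $U$ lies in some $X_i$;
\item[(b)] for every $i$, every component $G$, and every finite $S'$, any two vertices of $U\setminus S'$ in $G$ are connected in $G-(X_i\cup S')$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of claim]
Let $S$ be a nonempty finite subset of a component $G$ with $S\cap U=\emptyset$. The finite set $S^+=(\bigcup_{v\in S}S_v)\setminus S$ meets every path from $S$ to $U$, as one sees by considering the last vertex of the path in $S$. Let $L_S$ be the side of $S$ that meets $U$, and choose a finite connected set $K_S\subseteq L_S$ containing $S^+\cap L_S$. Partition all such sets $S$ into Borel families $\cS_1,\cS_2,\dots$ so that, within each family, the sets $S\cup K_S$ are pairwise disjoint. Put $X_i=\bigcup\cS_i$. Then (a) holds.

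For (b), note that only finitely many $S\in\cS_i$ have $K_S\cap S'\neq\emptyset$. By inseparability, the two given vertices are joined by a walk that avoids $S'$ and all of these sets $S$. Suppose the walk meets some other $S\in\cS_i$. It visits $S^+\cap L_S$ both before its first visit to $S$ and after its last. Replace the part between these two visits to $S^+\cap L_S$ by a path in $K_S$, which avoids $X_i\cup S'$. After finitely many such replacements the walk avoids $X_i\cup S'$.
\end{proof}

Let $\cH_i$ be the graph on $U$ in which two vertices are adjacent if they are joined by a path of $\cG$ with no interior vertex in $U\cup X_i$. By Claim~\ref{claim:avoid}(b), its connectedness relation is the restriction of $\cR_\cG$ to $U$, and it satisfies the hypotheses of Proposition~\ref{prop:link}. For $i,k\geq1$, choose $Y_{i,k}\subseteq U$ that links all pairs in $\cH_i$ and has measure less than $\eps2^{-i-k-1}$.

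By Lemma~\ref{lem:sprinkle}, choose $B_0\subseteq U$ with $\nu(B_0)<\eps/2$ and two properties. First, $B_0$ is infinite in every component. Second, whenever $S$ is finite and $D$ is a component of $\cG-(U\cup S)$ with $N(D)\cap U$ infinite, the set $N(D)\cap B_0$ is infinite. Put
\[
B=B_0\cup\bigcup_{i,k}Y_{i,k}\qquad\text{and}\qquad A=U\setminus B.
\]
Then $\nu(B)<\eps$, and we will make every vertex of $A$ free.

\begin{claim}\label{claim:structure}
The following hold for a.e.\ component $G$ and every finite set $S$ of its vertices.
\begin{itemize}
\item[(a)] Any two vertices of $U\setminus S$ in $G$ are joined by a path in $G-S$ with no interior vertex in $A$.
\item[(b)] Exactly one component of $G-(A\cup S)$ meets $B$. Every other component $D$ has finite neighborhood $N(D)$ in $G$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of claim]
Choose $i$ with $S\setminus U\subseteq X_i$. By Borel--Cantelli, $Y_{i,k}\cap S=\emptyset$ for some $k$. Take a path in $\cH_i$ between the two vertices with interior in $Y_{i,k}$, and expand its edges to paths in $G$. The resulting walk contains a path as in (a).

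The first assertion of (b) follows from (a), since $B$ is infinite in $G$. Any other component $D$ is disjoint from $U$, so it is a component of $G-(U\cup S)$. Also $N(D)\cap B\subseteq S$. By the choice of $B_0$, the set $N(D)\cap U$ is finite, and hence so is $N(D)\subseteq U\cup S$.
\end{proof}

Let $W$ be the component of $G-A$ that meets $B$. By Claim~\ref{claim:structure}(a), each vertex of $A$ in $G$ has a neighbor in $W$. Let $H$ consist of the edges of $G-A$, one edge from each vertex of $A$ to $W$, and one edge to $A$ from each component of $G-A$ other than $W$. The last choice can be made in a Borel way, because these components have finite nonempty neighborhoods.

Contracting the components of $G-A$ turns $H$ into a tree of height at most two, rooted at $W$. So $H$ is connected, all vertices of $A$ are free in $H$, and every ray of $H$ has a tail in $G-A$. It remains to compare the ends of $H$ and $G$.

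Suppose a finite set $S$ separates two rays in $H$. Then they have tails in different components of $G-(A\cup S)$. By Claim~\ref{claim:structure}(b), one of these components has finite neighborhood in $G$, so the rays are inequivalent in $G$.

Finally, let $R$ be a ray of $G$. If $R$ meets $A$ finitely often, then it has a tail in $H$. Otherwise, use Claim~\ref{claim:structure}(a) repeatedly to extend a finite path in $G-A$ ending in $B$ to a new vertex of $B$. This produces a ray $R'$ of $H$ that meets $B$ infinitely often. Both $R$ and $R'$ meet the inseparable set $U$ infinitely often, so they are equivalent in $G$. Thus $H$ is faithful.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Implications for one-ended spanning forests}\label{sec:forest}
%%%%%%%%%%%%%%%%%%%%%%%

We now drop hyperfiniteness and prove Theorem~\ref{thm:forest}. As in \cite{CMTD,CGMTD}, the forest comes from a sequence of smaller and smaller subgraphs with infinite components. We rely on two results of Conley, Marks, and Tucker-Drob.

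\begin{theorem}[{\cite[Lemma 3.2 and Theorem 1.5]{CMTD}}]\label{thm:CMTD}
Let $\cG$ be a locally finite mcp graph.
\begin{itemize}
\item[(a)] Let $A_0\supseteq A_1\supseteq\cdots$ be Borel sets with empty intersection such that $A_{n+1}$ meets every component of $\cG[A_n]$. Then the union of the components of $\cG$ that meet $A_0$ has a Borel one-ended spanning forest.
\item[(b)] If $\cG$ is acyclic and has no finite or two-ended components, then it has a measurable one-ended spanning forest.
\end{itemize}
\end{theorem}

The other ingredient is a bound on the measure of the wired minimal spanning forest \cite{LPS} when edges are ordered by their Radon--Nikodym weights. Its proof is a mass transport version of the primal--dual analysis of minimal spanning trees in finite graphs; compare \cite{GW}.

\begin{lemma}\label{lem:msf}
Let $\cQ$ be a locally finite Borel multigraph with edge set $E$, in which at least $k\geq1$ edges leave every nonempty finite set of vertices. Let $\mu$ be a finite Borel measure on $E$ for which the relation of lying in the same component is mcp. Then $\cQ$ has a Borel spanning forest $F$ with infinite components and $\mu(F)\leq\frac2k\mu(E)$.
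\end{lemma}

\begin{proof}
Let $\w$ denote the weights on edges given by the Radon--Nikodym cocycle of $\mu$. In each component, let $\prec$ order the edges by weight, with ties broken by a Borel linear order. Write $\cQ_{\prec e}$ for the spanning subgraph formed by the edges preceding $e$. Put $e$ in $F$ if its endpoints lie in different components of $\cQ_{\prec e}$ and at least one of these two components is finite. The last edge of a cycle is not in $F$, and the first edge leaving a finite connected set is in $F$. So $F$ is a forest with infinite components.

For $e\in F$, let $K_e$ be the finite one of these two components. If both are finite, let it be the one that does not contain the largest vertex of their union, in a fixed Borel order on the vertices. Let $v_e$ be the largest vertex of $K_e$. We claim that
\begin{equation}\label{eq:avoid}
v_e\notin K_f\qquad\text{whenever } f,e\in F\text{ and }f\prec e.
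\end{equation}
Indeed, suppose $v_e\in K_f$. Then both components of $\cQ_{\prec f}$ at the endpoints of $f$ lie in $K_e$. So both are finite and $v_e$ is the largest vertex of their union, contrary to the choice of $K_f$.

For $e\in F$ and $0<t<\w(e)$, let $K(e,t)\subseteq K_e$ be the component of $v_e$ in the subgraph of edges of weight at most $t$. By \eqref{eq:avoid}, for fixed $t$ these finite sets are distinct for distinct $e$, and hence disjoint. Let each $e\in F$ send to each edge $g$ the mass
\[
m(e,g)=\frac{1}{\w(e)}\int_0^{\w(e)}\mathbf 1[\,g\text{ leaves }K(e,t)\,]\,dt.
\]
This does not depend on the normalization of the weights. Each $e\in F$ sends total mass at least $k$. For fixed $t$, an edge $g$ leaves at most two of the sets $K(e,t)$, and it leaves none if $t\geq\w(g)$. Hence $\sum_{e\in F}m(e,g)\,\w(e)/\w(g)\leq2$. The mass transport principle gives $k\mu(F)\leq2\mu(E)$.
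\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
The invariant Borel sets that carry a measurable one-ended spanning forest are closed under countable unions, so one of them has maximal measure. Suppose for a contradiction that it is not conull, and restrict to its complement. Now no non-null invariant set carries such a forest. This has three consequences.
\begin{itemize}
\item[(i)] Every Borel subforest of $\cG$ with one-ended components has a null vertex set. To see this, direct each tree towards its end, and apply Theorem~\ref{thm:CMTD}(a) with $A_n$ the set of vertices that have a descendant at distance $n$.
\item[(ii)] In every Borel subforest with infinite components, a.e.\ component is two-ended. This follows from (i) and Theorem~\ref{thm:CMTD}(b).
\item[(iii)] $\cG$ is not hyperfinite on any non-null invariant set. Otherwise the tree given by Theorem~\ref{thm:main} would contradict (ii).
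\end{itemize}

A \emph{line system} is a Borel subgraph $\cL$ of $\cG$ whose components, called \emph{lines}, are bi-infinite paths, and whose vertex set $V(\cL)$ meets a.e.\ component of $\cG$. A two-ended tree contains a unique bi-infinite path. So by (ii), any Borel subforest with infinite components that meets a.e.\ component of $\cG$ contains a line system, which is Borel by K\H{o}nig's lemma. In particular, a line system exists, by Lemma~\ref{lem:msf} with $k=1$.

Every line system $\cL$ has two further properties, up to a null set.
\begin{itemize}
\item[(iv)] Every component of $\cG$ contains at least two lines. Indeed, $\cL$ is hyperfinite, as is every two-ended locally finite Borel forest \cite[Lemma 3.20]{JKL}. A countable Borel equivalence relation is hyperfinite if its restriction to a Borel set meeting every class is \cite[Proposition 1.3]{JKL}. So $\cG$ is hyperfinite on the components that contain just one line, and (iii) applies.
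\item[(v)] If a Borel set meets a line, then it is unbounded in both directions along that line. Otherwise we could delete an extreme point of the set from each offending line, and the remaining rays would contradict (i).
\end{itemize}

\begin{claim}\label{claim:halve}
For every line system $\cL$ and every $\eps>0$, there is a line system $\cL'$ with $\nu(V(\cL'))\leq\frac12\nu(V(\cL))+2\eps$.
\end{claim}

\begin{proof}[Proof of claim]
A \emph{rung} is a path in $\cG$ with endpoints on two different lines and no interior vertex in $V(\cL)$. By (iv), every component contains a rung. Take a maximal Borel family of vertex-disjoint rungs. It is infinite in a.e.\ component. Indeed, the components where it is finite have a Borel transversal, so $\cG$ is hyperfinite on them and (iii) applies. By the marker lemma, there is a Borel subfamily $\cJ$ that meets a.e.\ component and whose vertex set has measure less than $\eps$.

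By (v), the endpoints of the rungs in $\cJ$ cut each line that they meet into finite \emph{segments}. Let $\cQ$ be the $4$-regular multigraph whose vertex set is $\cJ$ and whose edge set $E$ is the set of segments. A nonempty finite set of rungs meets at least two lines, and on each such line one segment leaves the set in each direction. So at least four edges of $\cQ$ leave every nonempty finite set.

For Borel $E'\subseteq E$, put
\[
\mu(E')=\int|\{s\in E':x\text{ is a vertex of }s\}|\,d\nu(x).
\]
Then $\mu$ is a reference measure, and $\mu(E)\leq\nu(V(\cL))+\eps$. Apply Lemma~\ref{lem:msf} with $k=4$ to obtain $F$. The rungs in $\cJ$ and the segments in $F$ form a subforest of $\cG$ with infinite components that meets a.e.\ component of $\cG$. Its vertex set has measure at most $\eps+\mu(F)\leq\frac12\nu(V(\cL))+2\eps$, and it contains a line system.
\end{proof}

By the claim, there are line systems $\cL_n$ with $\nu(V(\cL_n))<2^{-n}$. We next find a Borel set $P_n$ with $\nu(P_n)<2^{-n}$ that contains a path from every line of $\cL_n$ to $V(\cL_{n+1})$.

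For $x\in V(\cL_n)$, choose a shortest path $\pi_x$ from $x$ to $V(\cL_{n+1})$. For $d\geq0$, let $M_d$ be the set of those $x$ for which $\pi_x$ has length $d$. By (v), $M_d$ is infinite on every line that it meets. The marker lemma gives a decreasing sequence of Borel sets $M_{d,j}\subseteq M_d$, each meeting all these lines, with empty intersection. By local finiteness, each vertex lies on $\pi_x$ for only finitely many $x\in M_d$. So the sets $\bigcup_{x\in M_{d,j}}V(\pi_x)$ also decrease to the empty set as $j\to\infty$. For each $d$, choose one of them of measure less than $2^{-n-d-1}$, and let $P_n$ be the union of the chosen sets.

Finally, put $A_n=\bigcup_{m\geq n}(V(\cL_m)\cup P_m)$. These sets decrease to a null set, and $A_0$ meets a.e.\ component of $\cG$. Every vertex of $V(\cL_n)\cup P_n$ is joined within $A_n$ to $V(\cL_{n+1})$, so $A_{n+1}$ meets every component of $\cG[A_n]$. After discarding an invariant null set, Theorem~\ref{thm:CMTD}(a) yields a one-ended spanning forest. This contradiction completes the proof.
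\end{proof}

\begin{thebibliography}{CGMTD}

\bibitem[Ada]{Adams}
S.~Adams, \emph{Trees and amenable equivalence relations}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 1--14.

\bibitem[BGJT]{BGJT}
M.~Bowen, A.~Gir\~ao, H.~Jard\'on-S\'anchez, and G.~Terlov, \emph{Measurable one-ended spanning trees}, arXiv:2509.15000.

\bibitem[BPZ]{BPZ}
M.~Bowen, A.~Poulin, and J.~Zomback, \emph{One-ended spanning trees and definable combinatorics}, arXiv:2210.14300.

\bibitem[CGMTD]{CGMTD}
C.~T. Conley, D.~Gaboriau, A.~S. Marks, and R.~D. Tucker-Drob, \emph{One-ended spanning subforests and treeability of groups}, Trans. Amer. Math. Soc., to appear; arXiv:2104.07431.

\bibitem[CMTD]{CMTD}
C.~T. Conley, A.~S. Marks, and R.~D. Tucker-Drob, \emph{Brooks' theorem for measurable colorings}, Forum Math. Sigma \textbf{4} (2016), e16; arXiv:1601.03361.

\bibitem[Die]{Diestel}
R.~Diestel, \emph{Graph Theory}, 5th ed., Graduate Texts in Mathematics 173, Springer, 2017.

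\bibitem[DJK]{DJK}
R.~Dougherty, S.~Jackson, and A.~S. Kechris, \emph{The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. \textbf{341} (1994), 193--225.

\bibitem[DM]{DM}
P.~Duchet and H.~Meyniel, \emph{On Hadwiger's number and the stability number}, Ann. Discrete Math. \textbf{13} (1982), 71--73.

\bibitem[GW]{GW}
M.~X. Goemans and D.~P. Williamson, \emph{A general approximation technique for constrained forest problems}, SIAM J. Comput. \textbf{24} (1995), 296--317.

\bibitem[Hal]{Halin}
R.~Halin, \emph{\"Uber unendliche Wege in Graphen}, Math. Ann. \textbf{157} (1964), 125--137.

\bibitem[JKL]{JKL}
S.~Jackson, A.~S. Kechris, and A.~Louveau, \emph{Countable Borel equivalence relations}, J. Math. Log. \textbf{2} (2002), 1--80.

\bibitem[KMa]{KechrisMarks}
A.~S. Kechris and A.~S. Marks, \emph{Descriptive graph combinatorics}, preprint, 2020.

\bibitem[KMi]{KM}
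A.~S. Kechris and B.~D. Miller, \emph{Topics in Orbit Equivalence}, Lecture Notes in Mathematics 1852, Springer, 2004.

\bibitem[LPS]{LPS}
R.~Lyons, Y.~Peres, and O.~Schramm, \emph{Minimal spanning forests}, Ann. Probab. \textbf{34} (2006), 1665--1692.

\bibitem[ST]{SeymourThomas}
P.~Seymour and R.~Thomas, \emph{An end-faithful spanning tree counterexample}, Proc. Amer. Math. Soc. \textbf{113} (1991), 1163--1171.

\bibitem[Tim]{Timar}
\'A.~Tim\'ar, \emph{One-ended spanning trees in amenable unimodular graphs}, Electron. Commun. Probab. \textbf{24} (2019), paper no.~72.

\end{thebibliography}

\end{document}
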